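\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Remark}{Remark}[section]

\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}

\title{A short proof of involutivity for metrics with potentials on the Hardy space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Konyaev and Topalov that their Hamiltonians on
the Hardy space, with or without potential, have infinitely many integrals in involution.
The Poisson bracket of any two of these functions is the mean value of a $3\times 3$
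determinant, and two column operations show that this determinant has only positive
Fourier modes. One computation covers the Hamiltonian, the integrals, and all the potentials.
\end{abstract}

\section{Introduction}
In this paper we give a short, self-contained proof of the main result of Konyaev and
Topalov \cite{KT1}, which provides infinitely many commuting integrals for a class of
Hamiltonian systems on the Hardy space. We begin by recalling their setting.

Put $\T:=\R/\Z$ and $z:=e^{2\pi i y}$, $y\in\T$. Let $\HH^1$ be the Sobolev space of
functions $g=\sum_{k\in\Z}g_kz^k$ with $\sum_{k\in\Z}(1+k^2)|g_k|^2<\infty$. The subspaces
\[
\HH^{1,+},\qquad\HH^{1,+}_0,\qquad\HH^{1,-},\qquad\HH^{1,-}_0
\]
consist of the functions whose modes satisfy $k\ge 0$, $k>0$, $k\le 0$, and $k<0$,
respectively, and $\Pi^+$, $\Pi^+_0$, $\Pi^-$, $\Pi^-_0$ are the orthogonal projections
onto them. We write
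\[
\int g:=\int_0^1g(y)\,dy=g_0,\qquad\check g(y):=g(-y),\qquad
\langle g,h\rangle:=\sum_{k\in\Z}g_kh_k=\int g\,\check h .
\]
The phase space is $\HH^{1,+}_0\times\HH^{1,+}_0$, with points $(w,p)$ and with the canonical
Poisson bracket recalled in Section \ref{sec:spaces}. The Hamiltonian and the integrals
of \cite{KT1} are
\begin{equation}\label{eq:H,I}
H(w,p):=\langle w,p^2\rangle,\qquad
I_k(w,p):=\big\langle A_k(w)\Pi^+_0(w\check p),p\big\rangle,\quad k\ge 1,
\end{equation}
where the {\em geodesic operators} $A_k(w)$ act on $\HH^{1,+}_0$ by
\begin{equation}\label{eq:A_k}
A_k(w)g:=g\,\Pi^+(z^{-k-1}w)-w\,\Pi^+(z^{-k-1}g).
\end{equation}

\begin{Theorem}[{\cite[Theorem 1]{KT1}}]\label{th:f=0}
On $\HH^{1,+}_0\times\HH^{1,+}_0$ the following holds for all $k,l\ge 1$:
\begin{itemize}
\item[(i)] $I_k$ is analytic and is constant along the Hamiltonian flow of $H$.
\item[(ii)] $\{I_k,I_l\}=0$.
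\end{itemize}
\end{Theorem}

\noindent{\em The case of potentials.}
Let $\OO$ be the set of those $w\in\HH^{1,+}_0$ that have no zeros on $\T$.
For a parameter $f\in\HH^1$ define on $\OO\times\HH^{1,+}_0$ the functions
\begin{equation}\label{eq:H_f,J}
H_f:=H+\int f/w,\qquad J^f_k:=I_k-\big(w\,\Pi^+_0(f/w)\big)_{k+1},\quad k\ge 1.
\end{equation}

\begin{Theorem}[{\cite[Theorem 2]{KT1}}]\label{th:f}
Let $f\in\HH^1$. On $\OO\times\HH^{1,+}_0$ the following holds for all $k,l\ge 1$:
\begin{itemize}
\item[(i)] $J^f_k$ is analytic and is constant along the Hamiltonian flow of $H_f$.
\item[(ii)] $\{J^f_k,J^f_l\}=0$.
\end{itemize}
\end{Theorem}

\noindent Both Theorems are proved together in Section \ref{sec:involutivity}.
On the way we show that the Hamiltonian vector fields are analytic and take values in
the phase space, so that the flows exist locally (Corollary \ref{coro:fields}).

\medskip

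\noindent{\em The method.}
The integrals are Fourier coefficients of a discriminant $b^2-wc$, where $b$ and $c$ are
given by \eqref{eq:b,c} below. Let $v=(-c,2b,-w)$ be the gradient of this quadratic form.
Each of the functions $H_f$, $J^f_k$ has a differential that is encoded by a vector with
three components, and if $\xi$ and $\eta$ encode $dF$ and $dG$ then
\[
\{F,G\}=\int\det(\xi,\eta,v).
\]
Modulo multiples of $v$, the vectors $\xi$ and $\eta$ have no negative modes, while $v$ has
only positive ones. Hence the integral is zero.

\medskip

Let us compare this with earlier work. The proof in \cite{KT1} has two stages.
For $f=0$, the operators \eqref{eq:A_k} are summed into an analytic family depending on
a spectral parameter, the brackets of the resulting generating functions are evaluated by
residues, and Taylor coefficients are extracted. The potentials are then added by a second
argument, which rests on the symmetry of $A_k(w)$ composed with a Hankel operator,
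the commutativity of the $A_k(w)$, and an identity for their adjoints.
None of these steps is needed here. The discriminant formula itself is in
\cite[Section 7]{KT1}, where it describes the momentum map; we derive it directly from
the definitions. According to its abstract, the sequel \cite{KT2} constructs further metrics
and obtains the commutativity of their integrals from a recursive coupling transform.
We have not seen the proofs in \cite{KT2}, and we do not treat those metrics.

The ideas behind our argument are classical. The last step, in which one passes from the
negative to the positive part of a gradient, is the mechanism of the Adler--Kostant--Symes
theorem \cite{Adler,Kostant,Symes} for the loop algebra of $\mathfrak{sl}_2$
(see \cite{AvM}, and \cite{AHP} for its use in canonical coordinates).
The triple $L$ in \eqref{eq:L,v} is a standard realization of $\mathfrak{sl}_2$ by functions
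of one canonical pair. In finite dimensions, discriminants of the form $b^2-wc$ generate
the integrals of the Mumford system \cite[Ch.~IIIa]{Mumford} and of separable systems with
potentials \cite{EEKT,BD}. The treatment in \cite{EEKT} goes through a dynamical $r$-matrix,
and the one in \cite{BD} through separation coordinates. What we add is the direct derivation
of the determinant formula on the Hardy space, for an arbitrary $f$, which needs neither
of these tools (cf. Remark \ref{rem:r-matrix}). No result of the papers just cited is
used in the proofs.

\section{The spaces and the Poisson structure}\label{sec:spaces}
This Section collects the elementary facts on which the proof relies.
The space $\HH^1$ embeds continuously in $C(\T)$ and is a Banach algebra by the Leibniz rule.
Its four subspaces above are closed subalgebras, and $\HH^{1,\pm}_0$ is an ideal in $\HH^{1,\pm}$.
The set $\OO$ is open. For $w\in\OO$ we have $1/w\in\HH^1$, since $(1/w)'=-w'/w^2\in L^2$,
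and the Neumann series shows that $w\mapsto 1/w$ is analytic.
Consequently, every expression built from $w$, $p$, $1/w$, and fixed elements of $\HH^1$
by sums, products, and bounded linear maps is analytic in $(w,p)$.

We will use two rules for the projections:
\begin{align}
\int g\,\Pi^+_0h&=\int h\,\Pi^-_0g,&&g,h\in\HH^1,\label{eq:adjoint}\\
\Pi^+_0\big(g\,\Pi^+_0h\big)&=\Pi^+_0(gh),&&g\in\HH^{1,-},\ h\in\HH^1.\label{eq:absorb}
\end{align}
Both sides of \eqref{eq:adjoint} equal $\sum_{j\ge 1}g_{-j}h_j$, and \eqref{eq:absorb} holds
because $g\,\Pi^-h\in\HH^{1,-}$.

\medskip

\noindent{\em The Poisson bracket.}
The gradients of a function $F(w,p)$ are the series with positive modes determined by
$dF=\langle\nabla_wF,\delta w\rangle+\langle\nabla_pF,\delta p\rangle$ for all
$\delta w,\delta p\in\HH^{1,+}_0$. Following \cite[Section 4]{KT1}, we set
\begin{equation}\label{eq:bracket}
X_F:=(\nabla_pF,-\nabla_wF),\qquad
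\{F,G\}:=dG(X_F)=\langle\nabla_pF,\nabla_wG\rangle-\langle\nabla_pG,\nabla_wF\rangle .
\end{equation}
In general the gradients are only distributions. For the functions considered below
they belong to $\HH^{1,+}_0$, so that \eqref{eq:bracket} is well defined.

\section{The integrals and their gradients}\label{sec:integrals}
We now rewrite the integrals and differentiate them. Fix $f\in\HH^1$.
When $f=0$ we read $f/w$ and $f/w^2$ as zero and let $w$ range over all of $\HH^{1,+}_0$;
then $H_f=H$ and $J^f_k=I_k$. We never divide by $w$ elsewhere, so the setting of
Theorem \ref{th:f=0} is included in all that follows. Put
\begin{equation}\label{eq:b,c}
u:=\check p\in\HH^{1,-}_0,\qquad b:=\Pi^+_0(wu),\qquad c:=\Pi^+_0(wu^2+f/w).
\end{equation}

\begin{Lemma}\label{lem:discriminant}
We have $H_f=\int(wu^2+f/w)$ and $J^f_k=\int z^{-k-1}(b^2-wc)$ for $k\ge 1$.
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{lem:discriminant}]
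The first formula is the definition of $H_f$. For the second, let $\varphi=z^{-k-1}$.
Substituting $\Pi^+=\mathrm{Id}-\Pi^-_0$ in \eqref{eq:A_k} gives
$A_k(w)b=w\,\Pi^-_0(\varphi b)-b\,\Pi^-_0(\varphi w)$. By \eqref{eq:adjoint} and then
\eqref{eq:absorb},
\[
I_k=\int u\,A_k(w)b=\int\varphi\,\big(b\,\Pi^+_0(wu)-w\,\Pi^+_0(ub)\big)
=\int\varphi\,\big(b^2-w\,\Pi^+_0(wu^2)\big).
\]
It remains to subtract $\int\varphi\,w\,\Pi^+_0(f/w)$, as prescribed by \eqref{eq:H_f,J}.
\end{proof}

Thus $H_f$ and all the $J^f_k$ belong to the family $\FF$ of analytic functions
\begin{equation}\label{eq:F}
F=\int\varphi\,(b^2-wc)+\kappa H_f,\qquad\varphi\in\HH^1,\quad\kappa\in\C.
\end{equation}
To differentiate these functions we introduce the vectors
\begin{equation}\label{eq:L,v}
L:=(w,\;wu,\;wu^2+f/w),\qquad v:=(-c,\;2b,\;-w).
\end{equation}
Projections act on vectors componentwise, the dot product is bilinear, and subscripts on
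a vector denote its components. To the function \eqref{eq:F} we attach
\begin{equation}\label{eq:xi}
\xi:=\Pi^-_0(\varphi v)+(0,0,\kappa),\qquad
\xi^+:=\xi-\varphi v=-\Pi^+(\varphi v)+(0,0,\kappa).
\end{equation}
These definitions show that
\begin{equation}\label{eq:modes}
\xi_2\in\HH^{1,-}_0,\qquad\xi_3\in\HH^{1,-},\qquad
\xi^+\in(\HH^{1,+})^3,\qquad v\in(\HH^{1,+}_0)^3 .
\end{equation}

\begin{Lemma}\label{lem:gradients}
Let $F\in\FF$ and put $r:=u^2-f/w^2$. Then both gradients of $F$ lie in $\HH^{1,+}_0$, and
\begin{equation}\label{eq:gradients}
\nabla_pF=\xi_2w+2\xi_3b,\qquad(\nabla_wF)^\vee=\Pi^-_0(\xi_1+\xi_2u+\xi_3r).
\end{equation}
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{lem:gradients}]
Since $(w,b,c)=\Pi^+_0L$, the variation of $b^2-wc$ is $v\cdot\Pi^+_0\delta L$, and
that of $H_f$ is $\int\delta L_3$. Hence, by \eqref{eq:adjoint},
\[
dF=\int\xi\cdot\delta L
=\int(\xi_1+\xi_2u+\xi_3r)\,\delta w+\int(\xi_2w+2\xi_3wu)\,\delta u .
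\]
As $\delta w\in\HH^{1,+}_0$ and $\delta u=(\delta p)^\vee\in\HH^{1,-}_0$, this gives the formula
for $\nabla_wF$ and, with the help of \eqref{eq:absorb},
\[
\nabla_pF=\Pi^+_0(\xi_2w+2\xi_3wu)=\Pi^+_0(\xi_2w+2\xi_3b).
\]
The last projection can be dropped. Indeed, $v_2w+2v_3b=0$, and so
$\xi_2w+2\xi_3b=\xi^+_2w+2\xi^+_3b$, which belongs to $\HH^{1,+}_0$ by \eqref{eq:modes}.
\end{proof}

The expressions \eqref{eq:gradients} are analytic in $(w,p)$ by Section \ref{sec:spaces}.
Picard's theorem for locally Lipschitz vector fields on a Banach space therefore
yields the next statement.

\begin{Corollary}\label{coro:fields}
For every $F\in\FF$ the vector field $X_F$ is analytic with values in
$\HH^{1,+}_0\times\HH^{1,+}_0$, and it has a unique local flow.
\end{Corollary}

\section{Involutivity of the integrals}\label{sec:involutivity}
Theorems \ref{th:f=0} and \ref{th:f} are consequences of the following Proposition.

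\begin{Proposition}\label{prop:det}
Let $F,G\in\FF$, and let $\xi,\xi^+$ and $\eta,\eta^+$ be the vectors attached to them
by \eqref{eq:xi}. Then
\[
\{F,G\}=\int\det(\xi,\eta,v)=\int\det(\xi^+,\eta^+,v)=0 .
\]
\end{Proposition}

\begin{proof}[Proof of Proposition \ref{prop:det}]
Insert \eqref{eq:gradients} in \eqref{eq:bracket}. Since $\nabla_pF$ and $\nabla_pG$ lie in
$\HH^{1,+}_0$, the projections $\Pi^-_0$ can be omitted by \eqref{eq:adjoint}, and we get
\begin{align*}
\{F,G\}&=\int\Big[(\xi_2w+2\xi_3b)(\eta_1+\eta_2u+\eta_3r)
-(\eta_2w+2\eta_3b)(\xi_1+\xi_2u+\xi_3r)\Big]\\
&=\int\big[m_1(wr-2bu)+2m_2b-m_3w\big],
\end{align*}
where
\[
m:=\xi\times\eta=(\xi_2\eta_3-\xi_3\eta_2,\;\xi_3\eta_1-\xi_1\eta_3,\;\xi_1\eta_2-\xi_2\eta_1).
\]
By \eqref{eq:modes} we have $m_1\in\HH^{1,-}_0$. So \eqref{eq:adjoint} allows us to replace
$wr-2bu$ by its projection, which by \eqref{eq:absorb} is
\[
\Pi^+_0(wr-2bu)=\Pi^+_0(wu^2-f/w-2wu^2)=-c .
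\]
Therefore $\{F,G\}=\int m\cdot v=\int\det(\xi,\eta,v)$.
The columns $\xi$ and $\eta$ differ from $\xi^+$ and $\eta^+$ by multiples of the third
column $v$, so $\det(\xi,\eta,v)=\det(\xi^+,\eta^+,v)$. By \eqref{eq:modes} the latter
determinant belongs to $\HH^{1,+}_0$, and hence its mean value is zero.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th:f=0} and \ref{th:f}]
By Lemma \ref{lem:discriminant} the functions $H_f$ and $J^f_k$ belong to $\FF$, and in
particular they are analytic. Proposition \ref{prop:det} gives $\{J^f_k,J^f_l\}=0$ and
$\{H_f,J^f_k\}=0$. The second bracket equals $dJ^f_k(X_{H_f})$, the derivative of $J^f_k$
along the flow provided by Corollary \ref{coro:fields}. This proves Theorem \ref{th:f}.
Theorem \ref{th:f=0} is the case $f=0$, in which $w\in\HH^{1,+}_0$ is arbitrary.
\end{proof}

\begin{Remark}
Two more results of \cite{KT1} come with the proof. By Lemma \ref{lem:discriminant},
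the momentum map $\sum_{k\ge 1}J^f_kz^k$ equals $z^{-1}(b^2-wc)$, so it is analytic with values
in $\HH^{1,+}_0$ (\cite[Proposition 1.1]{KT1}). For $|\mu|<1$ the generating function
$\sum_{k\ge 1}J^f_k\mu^k$ is the element of $\FF$ with $\kappa=0$ and
$\varphi=\sum_{k\ge 1}\mu^kz^{-k-1}$. These functions therefore commute with each other,
with the $J^f_k$, and with $H_f$ (\cite[Theorem 3]{KT1}).
\end{Remark}

\begin{Remark}\label{rem:r-matrix}
The potential changes the brackets between the Fourier coefficients of $w$, $b$, and $c$.
For example, $\nabla_pb_1=z^{-1}w-w_1$ and $\nabla_pc_1=2\Pi^+_0(z^{-1}wu)$, whence
\[
\{b_1,c_1\}=\int\big[(z^{-1}w-w_1)\,z^{-1}r-2z^{-2}wu^2\big]=-c_2+w_1\,(f/w^2)_1 .
\]
The last term is absent from the loop algebra relations, and it prevents a direct appeal to
the Adler--Kostant--Symes theorem. Terms of this kind make the $r$-matrix of \cite{EEKT}
dynamical. They do not appear in our computation because, for $F\in\FF$, the formula for
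$\nabla_pF$ in \eqref{eq:gradients} needs no projection.
\end{Remark}

\begin{Remark}
The particular norm of $\HH^1$ plays no role. One may replace $\HH^1$ by any Banach algebra
that contains $z^{\pm 1}$, embeds continuously in the algebra of absolutely convergent
Fourier series, and on which the four projections and $g\mapsto\check g$ are bounded.
The set $\OO$ then consists of the invertible elements with only positive modes.
This covers the Sobolev spaces $\HH^s$, $s>1/2$, and the spaces of holomorphic functions on
an annulus considered in \cite{KT1}.
\end{Remark}

\end{document}
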